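\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{emptythm}{}[section]

\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\khar}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HM}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\SM}{M}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Quad}{Quad}
\newcommand{\et}{\mathrm{et}}
\newcommand{\sico}{\mathrm{sc}}
\newcommand{\Gm}{\mathbb{G}_{{\rm m}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
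\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[On the Brauer group of a homogeneous space]
{On the Brauer group of a homogeneous space and the index of its elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let~$X$ be a homogeneous space of a connected reductive group over an
arbitrary field~$F$. We show that every Brauer class on~$X$ which is
algebraic, or has order prime to the characteristic, is represented by
a homogeneous Azumaya algebra, and we compute its Schur index over the
function field of~$X$. On a torsor the index of an algebraic class is
the greatest common divisor of the degrees of the finite extensions
of~$F$ which split it.

We also determine the Brauer group of every smooth connected linear
algebraic group over~$F$, including the $p$-primary part in
characteristic~$p>0$.
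\end{abstract}

\maketitle

\section{Introduction}
\label{IntroSect}\bigbreak

\noindent
Let~$G$ be a connected reductive group over a field~$F$. For~$F$
algebraically closed of characteristic zero the Brauer group~$\Br (G)$
was computed by Iversen~\cite{Iv76} and Magid~\cite{Ma78}, and
Haboush~\cite{Ha84} studied homogeneous spaces. Over an arbitrary field
Gille~\cite{Gi09} treated simply connected groups. Gille and
Semenov~\cite{GiSe14} compared the $n$-torsion of the Brauer group of a
torus with that of its product with a semisimple group. They assume
either that~$n$ is coprime to the order of the fundamental group, or
that this group is constant and the torus split.

\smallbreak

The algebraic part~$\Br_{1}$ of the Brauer group has been described by
Sansuc~\cite{Sa81} and by Borovoi and van Hamel~\cite{BoHa12}. The
remaining part has been investigated for tori by Demeio~\cite{De24} and
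by Petrov and Skorobogatov~\cite{PeSk24}. These works are concerned with
the Brauer group as an abelian group. The index of a class over the
function field was determined by Schofield and Van den
Bergh~\cite{ScVB92} and by Merkurjev, Panin and Wadsworth~\cite{MPW}
for many homogeneous spaces, provided the class comes from the base field.

\medbreak

We treat here both questions for all homogeneous spaces~$X$ of
connected reductive groups. No rational point is required, and the
stabilizers may be disconnected or non reduced. Call a class
in~$\Br (X)$ \emph{admissible} if over a separable closure of~$F$ its
order is not divisible by~$\khar F$. In characteristic zero this is no
condition.

\smallbreak

We show in Theorem~\ref{homogThm} that every admissible class is
represented by an Azumaya algebra which is homogeneous under the product
of a torus and a simply connected group. Our main result,
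Theorem~\ref{indexThm}, expresses its index over~$F(X)$ by the
dimensions of projective representations of the stabilizer. The answer
is particularly simple if the stabilizers lie in maximal tori, for
instance if~$X$ is a torsor. In this case, see Theorem~\ref{toralThm},
$$
\ind (\alpha)\, =\, e\cdot\gcd\big\{\, [E:F]\;\big|\;
\ind (\alpha_{E})=e\,\big\}\, ,
$$
where~$e$ is the index of~$\alpha$ over the separable closure and~$E$
runs through the finite extensions of~$F$. For~$X=\Gm$ this is the
classical formula of Witt and Nakayama for the index of the product of a
constant and a generic cyclic algebra. In contrast to the usual proof of
that formula no ramification is needed, and we get for example the index
of the unramified classes on a norm one torus.

\medbreak

Theorem~\ref{redGrThm} computes the Brauer group of~$G\times_{F}Y$
away from the characteristic, for every connected reductive~$G$ and
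every smooth variety~$Y$, in terms of the fundamental group of~$G$. It
needs none of the hypotheses of~\cite{GiSe14} mentioned above. In the
last section we show that in characteristic~$p>0$ the divisible group
found in~\cite{GiSe14} always has rank $\max (|F|,\aleph_{0})$.
Together these results determine the Brauer group of every smooth
connected linear algebraic group. We do not obtain the index of the
classes which are not admissible.

\smallbreak

Some of the ideas used below are not new. Proposition~\ref{descentProp}
is a variant for quotient stacks of an exact sequence of
Sansuc~\cite[Prop.\ 6.10]{Sa81}, see also Borovoi and
Demarche~\cite{BoDe13}. The use of equivariant $K$-theory to compute an
index goes back to~\cite{MPW}, and the essential input is a theorem of
Merkurjev~\cite{Me97}. The reduction to polynomial rings in the last
section is taken from~\cite{GiSe14}.

\goodbreak
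\section{Preliminaries on the equivariant Brauer group}
\label{PreSect}\bigbreak

\begin{emptythm}
\label{NotationSubSect}
{\it Notation.}
We fix a field~$F$ of characteristic exponent~$p$, a separable
closure~$F_{s}$, and we set $\Gamma_{F}=\Gal (F_{s}/F)$. The
subscript~$s$ denotes base change to~$F_{s}$. For an abelian group~$M$
we write~$M'$ for the subgroup of elements of finite order prime
to~$p$, and~$M\{ p\}$ for the $p$-primary torsion subgroup.

\smallbreak

A \emph{variety} is a geometrically integral quasi-projective
$F$-scheme. If~$X$ is a smooth variety then
$\Br (X)=\HM^{2}_{\et}(X,\Gm)$ by Gabber's theorem, and this is a
subgroup of~$\Br (F(X))$, see~\cite{CTSk21}. The \emph{index}
$\ind (\alpha)$ of $\alpha\in\Br (X)$ is the Schur index of its image
there. The classes in the kernel~$\Br_{1}(X)$ of
$\Br (X)\too\Br (X_{s})$ are called \emph{algebraic}, and those in
$\Br (X)'+\Br_{1}(X)$ \emph{admissible}.

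\smallbreak

Let~$\cA$ be an Azumaya algebra on~$X$. For a coherent left
$\cA$-module~$\cM$ we denote by~$\rk_{\cA}\cM$ the generic rank of the
$\cO_{X}$-module~$\cM$ divided by the degree of~$\cA$. A simple module
over the generic fiber of~$\cA$ extends to a coherent module on~$X$.
Hence the index of~$[\cA]$ is the greatest common divisor of all
integers~$\rk_{\cA}\cM$.
\end{emptythm}

\begin{emptythm}
\label{standardSubSect}
{\it Standard groups.}
We call an algebraic group \emph{standard} if it is a product
$G=S\times_{F}P$ of a simply connected semisimple group~$S$ and a
quasi-trivial torus~$P$. Then $\Pic G_{E}=0$ for every field extension
$E\supseteq F$. For~$m\geq 1$ we have the isogeny
$$
[m]\, :\; G\,\too\, G\; ,\;\; (s,t)\,\longmapsto\, (s,t^{m})\, .
$$
Every connected reductive group is the quotient of a standard group by
a central subgroup of multiplicative type. One takes for~$S$ the simply
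connected cover of the derived group, and for~$P$ a quasi-trivial torus
mapping onto the radical.

\smallbreak

For~$n$ prime to~$p$ the groups $\HM^{i}_{\et}(S_{s},\mu_{n})$ vanish
for $i=1,2$. This follows from the Kummer sequence, because~$S_{s}$ has
only constant units, trivial Picard group, and by~\cite{Gi09} no
$n$-torsion in its Brauer group. By the K\"unneth formula~$[n]$
therefore induces the zero map on $\HM^{i}_{\et}(G_{s},\mu_{n})$ for
$i=1,2$.
\end{emptythm}

\begin{emptythm}
\label{productLem}
{\bfseries Lemma.}
{\it
Let~$G=S\times_{F}P$ be a standard group and~$Y$ a smooth variety.
\begin{itemize}
\item[(i)]
A unit on $G\times_{F}Y$ which is equal to~$1$ on $1\times Y$ is the
pull-back of a character of~$G$.

\smallbreak

\item[(ii)]
The restriction to~$1\times Y$ is an isomorphism
$\Pic (G\times_{F}Y)\xrightarrow{\simeq}\Pic Y$.

\smallbreak

\item[(iii)]
If $\beta\in\Br (G\times_{F}Y)$ is admissible and vanishes
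on~$1\times Y$, then $([m]\times\id_{Y})^{\ast}\beta=0$ for
some~$m\geq 1$.
\end{itemize}
}
\end{emptythm}
\begin{proof}
Let~$\widehat{P}$ be the character module of~$P$. By Rosenlicht's lemma,
see~\cite[Lem.\ 6.5]{Sa81}, the group of units of $(G\times_{F}Y)_{s}$
is $\widehat{P}\times F_{s}[Y_{s}]^{\times}$. This gives~(i). The
projection to~$Y_{s}$ has a section and integral fibers, and its
generic fiber has trivial Picard group. It induces therefore an
isomorphism of Picard groups. Using the section we obtain a
decomposition
$$
\tau_{\leq 1}R\Gamma\big( (G\times_{F}Y)_{s},\Gm\big)\,\simeq\,
\tau_{\leq 1}R\Gamma (Y_{s},\Gm)\,\oplus\,\widehat{P}
$$
in the derived category of Galois modules. Since
$\HM^{1}(F,\widehat{P})=0$, Galois cohomology in degree one gives~(ii).
In degree two we get
$$
\Br_{1}(G\times_{F}Y)\,\simeq\,\Br_{1}(Y)\,\oplus\,
\HM^{2}(F,\widehat{P})\, .
$$
The second summand is a torsion group on which~$[m]$ acts as
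multiplication by~$m$. This proves~(iii) for algebraic~$\beta$.

\smallbreak

It remains to consider a class~$\beta$ whose order~$n$ is prime to~$p$.
We lift it to an element of $\HM^{2}_{\et}(G\times_{F}Y,\mu_{n})$.
Subtracting a class which comes from~$Y$ we can assume that the lift
vanishes on~$1\times Y$. Let $q\colon G\times_{F}Y\too Y$ be the
projection. Over a field the higher direct images of~$\mu_{n}$ commute
with every base change, see~\cite[Thm.\ 1.9]{De77}. Hence~$[n]$ acts as
zero on~$R^{1}q_{\ast}\mu_{n}$ and on~$R^{2}q_{\ast}\mu_{n}$
by~\ref{standardSubSect}. The Leray spectral sequence of~$q$ now shows
that the pull-back of our lift along $[n^{2}]\times\id_{Y}$ comes
from~$Y$. As it vanishes on~$1\times Y$ it is zero.
\end{proof}

\begin{emptythm}
\label{eqBrSubSect}
{\it The equivariant Brauer group.}
Let a standard group~$G$ act on a smooth variety~$X$. We denote by
$a\colon G\times_{F}X\too X$ the action and by~$q$ the projection
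to~$X$. We set
$$
\Br_{G}(X)\, :=\;\HM^{2}([X/G],\Gm)\, ,
$$
the group of $\Gm$-gerbes on the quotient stack. The smooth cover
$X\too [X/G]$ yields a spectral sequence
$$
E_{1}^{i,j}\, =\,\HM^{j}_{\et}(G^{i}\times_{F}X,\Gm)\;\;
\Longrightarrow\;\HM^{i+j}([X/G],\Gm)\, .
$$
The restrictions to $(1,\ldots ,1)\times X$ map its $j$-th row onto the
constant cosimplicial group~$\HM^{j}_{\et}(X,\Gm)$.

\smallbreak

For~$j=1$ this map is bijective by Lemma~\ref{productLem}~(ii), so that
$E_{2}^{i,1}=0$ for~$i\geq 1$. For~$j=0$ its kernel is
$i\mapsto\Hom (G^{i},\Gm)$ by part~(i) of the lemma. The normalized
complex of this cosimplicial group is concentrated in degree one, so
that $E_{2}^{i,0}=0$ for~$i\geq 2$. Consequently
$\Br_{G}(X)=E_{2}^{0,2}$, which is the following statement.
\end{emptythm}

\begin{emptythm}
\label{descentProp}
{\bfseries Proposition.}
{\it
The homomorphism $\Br_{G}(X)\too\Br (X)$ is injective. Its image consists
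of the classes~$\alpha$ with $a^{\ast}\alpha=q^{\ast}\alpha$.
}
\end{emptythm}

\goodbreak
\section{Homogeneous Azumaya algebras and their index}
\label{MainSect}\bigbreak

\begin{emptythm}
\label{homSpSubSect}
{\it Homogeneous spaces.}
A \emph{homogeneous space} of an algebraic group is a smooth variety
with an action which is transitive on geometric points.
By~\ref{standardSubSect} a homogeneous space of a connected reductive
group is also one of a standard group. For the whole section we
therefore fix a standard group~$G$ and a homogeneous space~$X$ of~$G$.

\smallbreak

We denote by~$X^{(m)}$ the variety~$X$ with~$G$ acting through~$[m]$.
This is again a homogeneous space. If~$X$ has a rational point with
stabilizer scheme~$H$, then $X=G/H$ and $X^{(m)}=G/H_{m}$, where
$H_{m}:=[m]^{-1}(H)$.

\smallbreak

A $G$-equivariant coherent sheaf or Azumaya algebra on~$X$ will be
called \emph{homogeneous}. Homogeneous coherent sheaves are locally
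free. If~$X=G/H$, then taking the fiber at the base point identifies
them with the finite dimensional representations of~$H$.
\end{emptythm}

\begin{emptythm}
\label{SchurSubSect}
{\it The Schur multiplier.}
For an affine group scheme~$H$ of finite type over~$F$ let~$\SM (H)$ be
the group of isomorphism classes of central extensions
$$
1\,\too\,\Gm\,\too\,\widetilde{H}\,\too\, H\,\too\, 1\, .
$$
A representation of~$\widetilde{H}$ has \emph{weight}~$i$ if
$t\in\Gm$ acts by~$t^{i}$. There is always a non zero finite
dimensional representation~$V$ of weight one. In fact, the part of
weight one of the regular representation is the space of sections of a
line bundle on the affine scheme~$H$.

\smallbreak

Assume that~$X=G/H$, so that~$[X/G]$ is the classifying stack~$BH$. A
$\Gm$-gerbe on~$BH$ which is trivial at the base point is the
classifying stack of a central extension of~$H$. This extension is
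unique up to isomorphism since~$\Pic F=0$. Hence
\begin{equation}
\label{BHEq}
\Br_{G}(G/H)\, =\,\Br (F)\,\oplus\,\SM (H)\, .
\end{equation}
We normalize the sign so that the image $\partial (\widetilde{H})$
of~$\widetilde{H}$ in~$\Br (X)$ is the class of the homogeneous Azumaya
algebra with fiber~$\End (V)$.
\end{emptythm}

\begin{emptythm}
\label{homogThm}
{\bfseries Theorem.}
{\it
Let~$X$ be a homogeneous space of a standard group~$G$.
\begin{itemize}
\item[(i)]
Every admissible class in~$\Br (X)$ is represented by a homogeneous
Azumaya algebra on~$X^{(m)}$ for some~$m\geq 1$.

\smallbreak

\item[(ii)]
If~$X=G/H$ then the homomorphism
$$
\Br (F)\,\oplus\,\varinjlim_{m}\SM (H_{m})\,\too\,\Br (X)
$$
is injective and its image contains all admissible classes. In
particular it is bijective if~$\khar F=0$.
\end{itemize}
}
\end{emptythm}
\begin{proof}
Let~$\alpha$ be admissible. The class
$\beta=a^{\ast}\alpha-q^{\ast}\alpha$ on $G\times_{F}X$ is admissible
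and vanishes on~$1\times X$. The corresponding difference for the
action on~$X^{(m)}$ is $([m]\times\id_{X})^{\ast}\beta$. By
Lemma~\ref{productLem}~(iii) it vanishes for some~$m$, and then
$\alpha\in\Br_{G}(X^{(m)})$ by Proposition~\ref{descentProp}. Together
with~(\ref{BHEq}) and the injectivity in that proposition this
proves~(ii).

\smallbreak

For~(i) we replace~$X$ by~$X^{(m)}$ and choose a gerbe on~$[X/G]$ with
class~$\alpha$. There is a finite separable extension $E\supseteq F$
and a point of~$X(E)$ at which~$\alpha$ is trivial.
By~\ref{SchurSubSect} the gerbe carries over~$E$ a non zero vector
bundle of weight one. Its direct image along $\Spec E\too\Spec F$ is such
a bundle over~$F$. The endomorphism algebra of the latter descends
to~$[X/G]$ and represents~$\alpha$.
\end{proof}

\begin{emptythm}
\label{KTheorySubSect}
{\it Homogeneous modules.}
We need the following theorem of Merkurjev~\cite[Thm.\ 6.4]{Me97}. Let
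the reductive group~$G$ have trivial Picard group over all finite
extensions of~$F$, and let~$Y$ be a quasi-projective $G$-scheme. Then
the Grothendieck group~$K_{0}'(Y)$ of coherent sheaves is generated by
the classes of $G$-equivariant coherent sheaves. This applies to our
standard group~$G$.

\smallbreak

Let~$\cA$ be a homogeneous Azumaya algebra on~$X$, and
$f\colon Y\too X$ its Severi-Brauer scheme. This is a quasi-projective
$G$-scheme, and the tautological right ideal
$\cJ\subseteq f^{\ast}\cA$ is $G$-equivariant. Its dual~$\cJ^{\vee}$ is
a left $f^{\ast}\cA$-module, and we have an isomorphism of bimodules
$\cJ^{\vee}\otimes\cJ\simeq f^{\ast}\cA$. Consider the homomorphism
$$
\rho\, :\; K_{0}'(Y)\,\too\,\Z\; ,\;\;
[\cF]\,\longmapsto\,\sum_{i}(-1)^{i}\,
\rk_{\cA}R^{i}f_{\ast}(\cJ^{\vee}\otimes\cF)\, .
$$

If~$\cM$ is a coherent $\cA$-module and
$\cF=\cJ\otimes_{f^{\ast}\cA}f^{\ast}\cM$, then
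$\cJ^{\vee}\otimes\cF\simeq f^{\ast}\cM$. Since
$Rf_{\ast}\cO_{Y}=\cO_{X}$ we get $\rho ([\cF])=\rk_{\cA}\cM$.
By~\ref{NotationSubSect} the image of~$\rho$ is therefore generated by
the index of~$[\cA]$.

\smallbreak

On the other hand, if~$\cF$ is $G$-equivariant then all the
$\cA$-modules $R^{i}f_{\ast}(\cJ^{\vee}\otimes\cF)$ are homogeneous. By
Merkurjev's theorem the image of~$\rho$ is thus generated by ranks of
homogeneous modules. This proves the first part of our main result.
\end{emptythm}

\begin{emptythm}
\label{indexThm}
{\bfseries Theorem.}
{\it
Let~$X$ be a homogeneous space of a standard group~$G$.
\begin{itemize}
\item[(i)]
The index of a homogeneous Azumaya algebra~$\cA$ on~$X$ is the greatest
common divisor of the ranks~$\rk_{\cA}\cM$ of the homogeneous coherent
$\cA$-modules~$\cM$.

\smallbreak

\item[(ii)]
Let~$X=G/H$, let~$A$ be a central simple $F$-algebra, and let
$\widetilde{H}\in\SM (H_{m})$. Then
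$$
\ind\big( [A]+\partial (\widetilde{H})\big)\, =\,
\gcd_{W}\,\frac{\dim_{F}W}{\deg A}\, ,
$$
where~$W$ runs through the finitely generated right $A$-modules with an
$A$-linear action of~$\widetilde{H}$ of weight one.
\end{itemize}
By Theorem~\ref{homogThm} this determines the index of every admissible
class on~$X$.
}
\end{emptythm}
\begin{proof}
It remains to show~(ii). We apply~(i) to the homogeneous algebra
on~$X^{(m)}$ with fiber $A\otimes_{F}\End (V)$, where~$V$ is a non zero
representation of~$\widetilde{H}$ of weight one. Its homogeneous modules
are the $A\otimes_{F}\End (V)$-modules with a compatible action
of~$H_{m}$. By Morita equivalence these are the modules
$W^{\vee}\otimes_{F}V$ with~$W$ as in the statement. The rank of such a
module is $\dim_{F}W/\deg A$.
\end{proof}

\begin{emptythm}
\label{HeisenbergSubSect}
{\it Central extensions of diagonalizable groups.}
Let~$H$ be a diagonalizable group scheme of finite type over~$F_{s}$,
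and $\widetilde{H}\in\SM (H)$. The representations of~$\widetilde{H}$
are completely reducible, since this is true for~$\Gm$ and for~$H$.

\smallbreak

The commutator in~$\widetilde{H}$ defines a homomorphism from~$H$ to its
character group, which is a constant group scheme. The kernel~$Z$
contains therefore the identity component of~$H$. Hence~$H/Z$ is a
finite constant group of order prime to~$p$ with a non degenerate
alternating form, and its order is a square~$e^{2}$.

\smallbreak

The preimage~$\widetilde{Z}$ of~$Z$ is central in~$\widetilde{H}$.
Being a commutative extension of diagonalizable groups over~$F_{s}$ it
is diagonalizable. Moreover $\widetilde{H}(F_{s})\too H/Z$ is
surjective. Let~$\chi$ be a character of~$\widetilde{Z}$ of weight one.
The representations of~$\widetilde{H}$ on which~$\widetilde{Z}$ acts
by~$\chi$ are then the modules over a twisted group algebra of~$H/Z$.
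As the form is non degenerate this algebra is central simple of
degree~$e$, and so a matrix algebra.

\smallbreak

Thus all irreducible representations of~$\widetilde{H}$ of weight one
have the same dimension~$e$, and only scalar endomorphisms.
\end{emptythm}

\begin{emptythm}
\label{toralThm}
{\bfseries Theorem.}
{\it
Let~$X$ be a homogeneous space of a connected reductive group, such that
the stabilizer of some $F_{s}$-point is contained in a maximal torus,
for example a torsor. Let $\alpha\in\Br (X)$ be admissible and
$e=\ind (\alpha_{F_{s}})$. Then
$$
\ind (\alpha)\, =\, e\cdot\gcd\big\{\, [E:F]\;\big|\;
\ind (\alpha_{E})=e\,\big\}\, ,
$$
where~$E$ runs through the finite extensions of~$F$. It suffices to
take the separable extensions~$E$ for which~$\alpha_{E}$ is represented
by an Azumaya algebra of degree~$e$ on~$X_{E}$.

\smallbreak

In particular, if~$\alpha$ is algebraic then
$\ind (\alpha)=\gcd\{\, [E:F]\mid\alpha_{E}=0\,\}$.
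}
\end{emptythm}
\begin{proof}
The index of~$\alpha$ divides $[E:F]\cdot\ind (\alpha_{E})$ for every
finite extension~$E$. So we have to show that it is an integral linear
combination of numbers~$e\cdot [E:F]$, where~$E$ is separable and
$\alpha_{E}$ is represented by an Azumaya algebra of degree~$e$.

\smallbreak

The preimage of a maximal torus under a central surjection of connected
reductive groups is a maximal torus. By~\ref{standardSubSect} and
Theorem~\ref{homogThm} we can hence assume that the group is standard
and that~$\alpha$ is the class of a homogeneous Azumaya algebra~$\cA$.

\smallbreak

Over~$F_{s}$ the homogeneous $\cA$-modules correspond, as in the proof
of Theorem~\ref{indexThm}, to the representations of weight one of a
central extension of a diagonalizable group. By~\ref{HeisenbergSubSect}
they are completely reducible, and the simple ones have only scalar
endomorphisms and all the same rank. By Theorem~\ref{indexThm} this
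rank is~$e$.

\smallbreak

Let now~$\cM$ be a simple homogeneous $\cA$-module over~$F$, and~$D$ the
division algebra of its equivariant endomorphisms. Denote by
$n_{1},\ldots ,n_{k}$ the multiplicities of the simple constituents
of~$\cM_{s}$. Then
$$
F_{s}\otimes_{F}D\,\simeq\,\prod_{i=1}^{k}\mathrm{Mat}_{n_{i}}(F_{s})
\qquad\mbox{and}\qquad
\rk_{\cA}\cM\, =\, e\cdot (n_{1}+\ldots +n_{k})\, .
$$
The center of~$D$ is thus separable over~$F$, and~$D$ has a maximal
subfield~$E$ which is separable of degree $n_{1}+\ldots +n_{k}$
over~$F$. The action of~$E$ makes~$\cM$ a homogeneous $\cA_{E}$-module
of rank~$e$ on~$X_{E}$. The opposite of its sheaf of $\cA_{E}$-linear
endomorphisms is an Azumaya algebra of degree~$e$ with
class~$\alpha_{E}$, and we have $\rk_{\cA}\cM=e\cdot [E:F]$.

\smallbreak

Every homogeneous coherent $\cA$-module has a finite composition series.
The assertion follows therefore from Theorem~\ref{indexThm}~(i).
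\end{proof}

\goodbreak
\section{Applications: reductive groups, norm one tori and affine quadrics}
\label{ApplSect}\bigbreak

\begin{emptythm}
\label{fundGrSubSect}
{\it The fundamental group.}
Let now~$G$ be an arbitrary connected reductive group, $G_{\sico}$ the
simply connected cover of its derived group, and $T=\Rad (G)$. We
denote by~$N_{m}$ the kernel of the central isogeny
$$
G_{\sico}\times_{F}T\,\too\, G\; ,\;\; (g,t)\,\longmapsto\, gt^{m}\, .
$$
It is the product of an infinitesimal group and an \'etale
group~$N_{m}'$ of order prime to~$p$. Dividing $G_{\sico}\times_{F}T$
by the first factor we obtain an \'etale $N_{m}'$-torsor
$G_{m}\too G$. We set
$$
\pi\, :=\;\varprojlim_{m}N_{m}'(F_{s})\,\simeq\,
\varprojlim_{(n,p)=1}\Lambda\otimes\mu_{n}(F_{s})\, .
$$
Here~$\Lambda$ is the algebraic fundamental group of~$G$, that is, the
cocharacter lattice of a maximal torus modulo the coroot lattice.

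\smallbreak

Let~$\mu$ be the group of all roots of unity of order prime to~$p$. The
variety~$G_{m}$ has the same \'etale cohomology as
$G_{\sico}\times_{F}T$. As in~\ref{standardSubSect} we have therefore
$\varinjlim\HM^{i}_{\et}(G_{m,s},\mu)=0$ for $i=1,2$. The
Hochschild-Serre spectral sequences of the covers $G_{m}\too G$ give in
the limit isomorphisms
\begin{equation}
\label{piEq}
\HM^{i}(\pi,\mu)\,\xrightarrow{\;\simeq\;}\,\HM^{i}_{\et}(G_{s},\mu)
\qquad\mbox{for}\;\; i\leq 2\, .
\end{equation}
\end{emptythm}

\begin{emptythm}
\label{complexSubSect}
{\it A complex of Galois modules.}
Let~$\Bil (\pi)$ be the group of continuous bimultiplicative maps
$\pi\times\pi\too\mu$, and~$\Alt (\pi)$ the subgroup of alternating
ones. Let~$\Quad (\pi)$ be the group of continuous maps
$\varphi\colon\pi\too\mu$ whose coboundary
$$
d\varphi\, (x,y)\, =\,\varphi (x)\,\varphi (y)\,\varphi (x+y)^{-1}
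$$
is bimultiplicative. We consider the complex of Galois modules
$$
\cK_{G}\, :=\;\big[\,\Quad (\pi)\,\xrightarrow{\; d\;}\,
\Bil (\pi)\,\big]\, ,
$$
placed in degrees~$1$ and~$2$. It is a subcomplex of the complex of
continuous cochains $C^{\bullet}(\pi,\mu)$, and its first cohomology
group is $\widehat{\pi}:=\Hom (\pi,\mu)$.

\smallbreak

Since~$\mu$ is divisible, the commutator identifies
$\HM^{2}(\pi,\mu)$ with~$\Alt (\pi)$. Writing a finite abelian group as
a product of cyclic groups one sees that every alternating form on it is
$b(x,y)\, b(y,x)^{-1}$ for a bimultiplicative~$b$. Hence~$\Bil (\pi)$
maps onto~$\HM^{2}(\pi,\mu)$. The kernel is~$d\Quad (\pi)$ by
definition. The inclusion
$$
\mu\,\oplus\,\cK_{G}\,\too\,\tau_{\leq 2}C^{\bullet}(\pi,\mu)
$$
is thus a quasi-isomorphism.

\smallbreak

Let $q_{G}\colon G\too\Spec F$ be the structure morphism. The complex
$C^{\bullet}(\pi,\mu)$ is the limit of the \v{C}ech complexes of the
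covers $G_{m}\too G$, which are defined over~$F$. So it maps
to~$Rq_{G\ast}\mu$, and by~(\ref{piEq}) we get
\begin{equation}
\label{truncEq}
\tau_{\leq 2}Rq_{G\ast}\mu\,\simeq\,\mu\,\oplus\,\cK_{G}\, .
\end{equation}
\end{emptythm}

\begin{emptythm}
\label{redGrThm}
{\bfseries Theorem.}
{\it
Let~$G$ be a connected reductive group and~$Y$ a smooth variety
over~$F$. There is a natural isomorphism
$$
\Br (G\times_{F}Y)'\,\simeq\,\Br (Y)'\,\oplus\,
\mathbb{H}^{2}_{\et}(Y,\cK_{G})\, ,
$$
and an exact sequence
$$
0\too\HM^{1}_{\et}(Y,\widehat{\pi})\too
\mathbb{H}^{2}_{\et}(Y,\cK_{G})\too\Alt (\pi)^{\Gamma_{F}}
\xrightarrow{\;\delta\;}\HM^{2}_{\et}(Y,\widehat{\pi})\, .
$$
We have $2\delta=0$, and on the elements of odd order the middle arrow
is a split surjection.
}
\end{emptythm}
\begin{proof}
By base change~\cite[Thm.\ 1.9]{De77} and~(\ref{truncEq}) we have
$$
\HM^{2}_{\et}(G\times_{F}Y,\mu)\,\simeq\,\HM^{2}_{\et}(Y,\mu)
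\,\oplus\,\mathbb{H}^{2}_{\et}(Y,\cK_{G})\, .
$$
For a smooth variety~$Z$ the Kummer sequence identifies~$\Br (Z)'$ with
the quotient of $\HM^{2}_{\et}(Z,\mu)$ by $\Pic Z\otimes (\Q/\Z)'$. The
group $\Pic (G\times_{F}Y)$ is the direct sum of~$\Pic Y$ and the
finite group $\Pic G_{F(Y)}$, and the tensor product of the latter
with~$(\Q/\Z)'$ is zero. This gives the isomorphism.

\smallbreak

The exact sequence comes from the hypercohomology spectral sequence.
The inclusion $\Alt (\pi)\subseteq\Bil (\pi)$ is a morphism of
complexes $\Alt (\pi)[-2]\too\cK_{G}$ which induces multiplication
by~$2$ on the second cohomology group. This implies the last assertion.
\end{proof}

\begin{emptythm}
{\bfseries Remark.}
Let~$G$ be semisimple and~$n$ be coprime to~$p$ and to the order
of~$\Lambda$. Then $\mathbb{H}^{2}_{\et}(Y,\cK_{G})$ has no
$n$-torsion. Taking for~$Y$ a form of a torus we recover the result
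of~\cite{GiSe14} on such products.
\end{emptythm}

\begin{emptythm}
\label{WittSubSect}
{\it Algebraic classes on a reductive group.}
For $Y=\Spec F$ the theorem gives
$\Br_{1}(G)'=\Br (F)'\oplus\HM^{1}(F,\widehat{\pi})$. An element of the
second summand is the class of a torsor~$\Xi$ under the Galois
module~$\widehat{\pi}$. For~$x\in\Xi$ let~$F(x)$ be the fixed field of
the stabilizer of~$x$ in~$\Gamma_{F}$. The class $[A]+[\Xi]$ vanishes
over a finite separable extension~$E$ if and only if~$E$ splits~$A$ and
contains one of the fields~$F(x)$. Theorem~\ref{toralThm} takes
therefore the following form.
\end{emptythm}

\begin{emptythm}
\label{WittCor}
{\bfseries Corollary.}
{\it
For every connected reductive group~$G$ and every class
$[A]+[\Xi]\in\Br_{1}(G)'$ we have
$$
\ind\big( [A]+[\Xi]\big)\, =\,\gcd_{x\in\Xi}\;
[F(x):F]\cdot\ind (A_{F(x)})\, .
$$
}
\end{emptythm}

\begin{emptythm}
\label{normOneSubSect}
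{\it Norm one tori.}
Let $L\supseteq F$ be a finite Galois extension with group~$\Delta$,
and~$T$ its torus of elements of norm one. We have
$\Br_{1}(T)=\Br (F)\oplus\HM^{2}(F,\widehat{T})$. From
$\widehat{T}=\Z [\Delta]/\Z$ we get
$\HM^{2}(\Delta,\widehat{T})\simeq\HM^{3}(\Delta,\Z)$, and the inflation
to $\HM^{2}(F,\widehat{T})$ is injective because
$\HM^{1}(L,\widehat{T})=0$. Every $c\in\HM^{3}(\Delta,\Z)$ defines
in this way an algebraic class~$\alpha_{c}$ on~$T$. These are the
classes which extend to a smooth compactification of~$T$ and vanish
at the origin, see~\cite{CTSa77}.

\smallbreak

The same argument over a finite extension~$E$ shows that~$\alpha_{c}$
vanishes over~$E$ precisely if~$c$ vanishes on the subgroup
$\Gal (LE/E)$. Theorem~\ref{toralThm} now yields in any characteristic:
\end{emptythm}

\begin{emptythm}
\label{normOneCor}
{\bfseries Corollary.}
{\it
The index of~$\alpha_{c}$ is the greatest common divisor of the indices
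of the subgroups of~$\Delta$ on which~$c$ vanishes.
}

\medbreak

For instance, let $\Delta=(\Z/\Z\ell)^{2g}$ for a prime~$\ell$. Then
$\HM^{3}(\Delta,\Z)$ is the group of alternating forms on~$\Delta$. A
non degenerate form gives an unramified class of order~$\ell$ and
index~$\ell^{g}$.
\end{emptythm}

\begin{emptythm}
\label{quadricSubSect}
{\it Affine quadric surfaces.}
The theorem of~\cite{GiSe14} on affine quadrics requires dimension at
least three. Let $\khar F\not= 2$, and let~$X$ be the surface
$$
a_{0}+a_{1}x_{1}^{2}+a_{2}x_{2}^{2}+a_{3}x_{3}^{2}\, =\, 0\, ,\qquad
a_{i}\in F^{\times}\, .
$$
We assume that $X(F)\not=\emptyset$ and that
$L=F(\sqrt{a_{0}a_{1}a_{2}a_{3}})$ is a quadratic extension of~$F$.
Then~$X$ is the quotient of the spinor group of
$\langle a_{1},a_{2},a_{3}\rangle$ by the norm one torus~$T$ of~$L$.

\smallbreak

We have $\SM (T)=\HM^{1}(F,\widehat{T})=\Z/\Z 2$, and the generator
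vanishes exactly over the extensions which contain~$L$.
Let~$\alpha_{0}$ be its image in~$\Br (X)$. By Theorem~\ref{homogThm}
the admissible classes on~$X$ are the classes~$[A]$
and~$[A]+\alpha_{0}$ with $[A]\in\Br (F)$. By Theorem~\ref{toralThm}
their indices are~$\ind (A)$ and $2\cdot\ind (A_{L})$, respectively.
\end{emptythm}

\goodbreak
\section{The Brauer group of a linear algebraic group over a field
of positive characteristic}
\label{posCharSect}\bigbreak

\begin{emptythm}
\label{polySubSect}
{\it Polynomial rings.}
In this section~$F$ has characteristic~$p>0$. We set
$\kappa=\max (|F|,\aleph_{0})$, and denote for a smooth variety~$X$
by~$B(X)$ the cokernel of $\Br (F)\{ p\}\too\Br (X)\{ p\}$. If~$X$ is
affine this group is divisible by Knus, Ojanguren and
Saltman~\cite[Cor.\ 4.4]{KOS76}.

\smallbreak

Let $R=F[x_{1},\ldots ,x_{d}]$, where~$d\geq 2$, or~$d=1$ and~$F$ is
not perfect. We set~$y=x_{2}$ in the first case, and choose
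$y\in F\setminus F^{p}$ in the second. For~$f\in R$ let~$A_{f}$ be the
$R$-algebra with generators~$u,w$ and relations
$$
uw-wu=1\, ,\qquad u^{p}=f\, ,\qquad w^{p}=y\, .
$$
It is a pull-back of the Weyl algebra and so an Azumaya algebra. The
element $z=wu$ satisfies $z^{p}-z=fy$ and $zw=w(z+1)$. Hence the generic
fiber of~$A_{f}$ is the cyclic algebra~$[fy,y)$, and $f\mapsto [A_{f}]$
is additive.

\smallbreak

Let $U\subset R$ be the $F$-span of the powers~$x_{1}^{i}$ with~$i$
prime to~$p$, and $0\not= f\in U$. Consider on
$F_{s}(x_{1},\ldots ,x_{d})$ the valuation $v=-\deg_{x_{1}}$. As~$v(fy)$
is negative and prime to~$p$, the equation $z^{p}-z=fy$ defines a
totally ramified extension of degree~$p$. A unit which is a norm from
this extension has a $p$-th power as its residue. This is not the case
for~$y$, so that~$A_{f}$ is not split over~$F_{s}$.

\smallbreak

Therefore~$U$ embeds into~$B(\Spec R)$, and this group has at
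least~$\kappa$ elements of order~$p$.
\end{emptythm}

\begin{emptythm}
\label{rankThm}
{\bfseries Theorem.}
{\it
Let~$X$ be a smooth affine variety of dimension~$d$ over~$F$. Assume
that~$d\geq 2$, or that~$d=1$ and~$F$ is not perfect. Then
$$
B(X)\,\simeq\,\Z (p^{\infty})^{(\kappa)}\, ,
$$
where $\Z (p^{\infty})=\Z [\frac{1}{p}]/\Z$.
}
\end{emptythm}
\begin{proof}
Since~$B(X)$ is divisible it is enough to show that it has
exactly~$\kappa$ elements of order~$p$. It has at most~$\kappa$
elements, because the field~$F(X)$ has cardinality~$\kappa$.

\smallbreak

Choose a finite and generically \'etale morphism $X\too\Spec R$, and
let~$p^{r}$ be the largest power of~$p$ dividing its degree. The
corestriction shows that the kernel of $B(\Spec R)\too B(X)$ is killed
by~$p^{r}$. For every~$f\in U$ choose $b_{f}\in B(\Spec R)$ with
$p^{r}b_{f}=[A_{f}]$. By~\ref{polySubSect} the images of the~$b_{f}$
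in~$B(X)$ are pairwise different. Thus~$\kappa$ elements of~$B(X)$ are
killed by~$p^{r+1}$. As~$\kappa$ is infinite, the same is true with~$p$
in place of~$p^{r+1}$.
\end{proof}

\begin{emptythm}
\label{linGrSubSect}
{\it Arbitrary linear algebraic groups.}
Let~$G$ be a smooth connected linear algebraic group over~$F$, and~$F_{i}$
the perfect closure of~$F$. We denote by~$\overline{G}$ the quotient
of~$G_{F_{i}}$ by its unipotent radical. The fields~$F$ and~$F_{i}$ have
the same absolute Galois group, and we set $\cK_{G}:=\cK_{\overline{G}}$.

\smallbreak

The variety~$G_{F_{i}}$ is the product of~$\overline{G}$ and an affine
space. Its Picard group is thus finite, and by a norm argument~$\Pic G$
is a torsion group. Hence $\Br (G)'=\HM^{2}_{\et}(G,\mu)$. This
cohomology group is not changed by a purely inseparable extension of the
base field, nor by a factor which is an affine space. It follows that
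$\Br (G)'\simeq\Br (\overline{G})'$. Combining Theorems~\ref{redGrThm}
and~\ref{rankThm} we obtain our last result.
\end{emptythm}

\begin{emptythm}
\label{linGrThm}
{\bfseries Theorem.}
{\it
Let~$G$ be a smooth connected linear algebraic group over a field~$F$ of
characteristic~$p>0$. Assume that $\dim G\geq 2$, or that $\dim G=1$
and~$F$ is not perfect. Then
$$
\Br (G)\,\simeq\,\Br (F)\,\oplus\,\mathbb{H}^{2}(F,\cK_{G})\,\oplus\,
\Z (p^{\infty})^{(\kappa)}\, .
$$
}
\end{emptythm}

\begin{emptythm}
{\bfseries Remark.}
In characteristic zero the argument of~\ref{linGrSubSect} gives the same
formula without the last summand. If~$F$ is perfect and $\dim G=1$,
then every class is algebraic by Tsen's theorem. In this case
$\Br (G)=\Br (F)\oplus\HM^{2}(F,\widehat{G})$, where~$\widehat{G}$ is
the character module of~$G$.
\end{emptythm}

\end{document}
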